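\documentclass[11pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\rep}[2]{#1^{\langle #2\rangle}}
\newcommand{\Z}{\mathbb{Z}}

\title{Classifications of eventually divisible atom functions and\\ growth rates of binomial posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a binomial poset, the number $A(n)$ of atoms of an interval depends only on its length $n$. J. Backelin showed that two standard necessary conditions characterize the bounded atom functions whose limit is a prime power, and he conjectured that they are insufficient for every other limit. We prove this conjecture. We then classify the bounded atom functions, and more generally the eventually divisible ones, up to the number of initial ones: a nondecreasing sequence of this kind occurs precisely when each prime that divides one term divides all late terms. We also show that every positive sequence with $f(n+1)\ge 2f(n)$ for large $n$ is asymptotic to an atom function.
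\end{abstract}

\section{Introduction}

This paper concerns binomial posets, which are infinite graded posets whose intervals of length $n$ all have the same number $A(n)$ of atoms. Each such poset gives rise to a family of generating functions with denominators $B(n)=A(1)\cdots A(n)$. Chains, Boolean algebras, and subspace lattices respectively produce the ordinary, exponential, and Eulerian generating functions. We ask which sequences $A$ can occur, and we call them \emph{realizable}. Table \ref{TableSummary} collects the answers obtained here and the earlier ones that they extend.

\begin{table}[t!]
\centering
\begin{tabular}{|l||l|l|}
\hline
\textbf{Nondecreasing sequences} & \textbf{Realizable} & \textbf{Source}\\
\hline\hline
Each term divides the next & Always & Backelin (2005)\\
\hline
Limit a prime power & Iff BI holds & Backelin (2005)\\
\hline
Any other finite limit $a\ge 2$ & BI does not suffice & Theorem \ref{TheoremBackelin}\\
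\hline
Jump positions at least double & Iff DV holds & Corollary \ref{CorDoubling}\\
\hline
Eventually divisible, up to shift & Iff PP holds & Theorem \ref{TheoremClassify}\\
\hline
Ratios at least $2$, up to asymptotics & Always & Theorem \ref{TheoremGrowth}\\
\hline
\end{tabular}
\caption{Realizability of atom sequences. The properties BI (binomial integrality), DV (divisibility), and PP (prime persistence) are defined in Section \ref{SectionDefinitions}.}
\label{TableSummary}
\end{table}

P. Doubilet, G.-C. Rota, and R.P. Stanley introduced binomial posets in \cite{DRS}; see \cite[Section 3.18]{Sta} for the theory and the standard examples. Two necessary conditions are immediate. The sequence $A$ is nondecreasing, and the numbers $B(i+j)/B(i)B(j)$ are integers. Stanley asked whether the Fibonacci sequence, which meets both conditions, is realizable \cite[Exercise 3.196(b)]{Sta}. R. Ehrenborg and M.A. Readdy determined the realizable sequences when the poset is required to be Eulerian \cite{ER}. There are only two, given by $B(n)=n!$ and $B(n)=2^{n-1}$.

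J. Backelin studied bounded atom functions in \cite{Bac}. These are the atom functions of binomial posets with finite ranks. He realized every sequence in which each term divides the next, and concluded that the two conditions above are sufficient when the limit of $A$ is a prime power. He showed that they are insufficient for some other limits, using the sequences $(1,2,3,4,4,6,6,\dots)$ and $(1,m,m+1,m(m+1),m(m+1),\dots)$ for $m\ge3$. In Section 3 of that paper he conjectured that there are such counterexamples for every limit with two distinct prime factors. He also asked for further general necessary conditions, and ideally for necessary and sufficient ones.

We prove Backelin's conjecture in Theorem \ref{TheoremBackelin}, using a new necessary condition. Our main result is Theorem \ref{TheoremClassify}, which answers his broader question for bounded sequences up to the number of initial ones. It states that a bounded nondecreasing sequence becomes realizable after enough ones are placed in front of it if and only if every prime dividing one of its terms divides its limit. The least number of ones needed can be computed. Thus all of the counterexamples just mentioned become realizable after a shift, and no finite nondecreasing pattern is forbidden in an atom function. We then apply the classification to unbounded sequences. Theorem \ref{TheoremGrowth} shows that every positive sequence which eventually at least doubles at each step is asymptotic to an atom function. In particular $A(n+1)/A(n)$ can converge to any real number $\rho\ge2$. For the standard examples this limit is an integer.

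We do not obtain a general formula for the least number of initial ones, and we do not decide the Fibonacci question. Remark \ref{RemTwo} explains why our construction stops at the ratio $2$.

Our posets are built from the runs of reversible finite automata that forget their state after a bounded time. This forgetting property is the definiteness of M. Perles, M.O. Rabin, and E. Shamir \cite{PRS}. The elements of the posets are pairs of adjacent input and output words. They are close relatives of the Welch sets in \cite{Hed} and of the stairs used by J. Kari for reversible cellular automata \cite{Kar}. No results from these three papers are needed. The new work is to make the automaton reveal its state at a prescribed rate while it still forgets that state in both directions of time.

Definitions appear in Section \ref{SectionDefinitions}. Section \ref{SectionRelationships} contains the general constructions and obstructions, and it ends with Backelin's conjecture. In Section \ref{SectionMachines} we produce binomial posets from automata with three properties, and in Section \ref{SectionReset} we construct such automata. The classification is given in Section \ref{SectionClassification} and is applied to growth rates in Section \ref{SectionGrowth}.

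\section{Binomial poset definitions}\label{SectionDefinitions}

Our poset terminology is that of \cite{Sta}. A graded interval of length $n$ is an \emph{$n$-interval}.

\begin{definition}
A \emph{binomial poset} is a locally finite poset with a minimum element and an infinite chain in which every interval is graded and the number $B(n)$ of maximal chains of an $n$-interval depends only on $n$. Its \emph{atom function} is $A(n):=B(n)/B(n-1)$ for $n\ge1$.
\end{definition}

Sorting the maximal chains of an $n$-interval by their elements of rank $i$ shows that there are $B(n)/B(i)B(n-i)$ such elements. In particular an $n$-interval has $A(n)$ atoms and $A(n)$ coatoms.

An \emph{atom sequence} is any sequence $A=(A(1),A(2),\dots)$ of positive integers with $A(1)=1$. We always write $B(n):=A(1)\cdots A(n)$ and $B(0):=1$. The sequence is \emph{realizable} if it is the atom function of a binomial poset. When listing terms, we write $\rep{c}{l}$ for $l$ copies of $c$ and $\overline{c}$ for infinitely many. The \emph{shift} $A^{[k]}$ is obtained by placing $k\ge0$ additional ones in front of $A$. A \emph{jump} of $A$ is an integer $n\ge 2$ with $A(n)\ne A(n-1)$. An atom sequence may have the following properties:
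\begin{itemize}[nosep]
\item[] (ND) We have $A(n)\le A(n+1)$ for all $n$.
\item[] (BI) For every $j$, the number $B(j)$ divides the product of any $j$ consecutive terms.
\item[] (DV) The term $A(n)$ divides $A(n+1)$ for all $n$.
\item[] (EDV) The term $A(n)$ divides $A(n+1)$ for all sufficiently large $n$.
\item[] (PP) Each prime that divides some term divides all but finitely many terms.
\end{itemize}
The property BI says that $B(i+j)/B(i)B(j)$ is always an integer, so realizable sequences satisfy BI. They also satisfy ND, since the atoms below a coatom of an interval are atoms of that interval. Sequences satisfying EDV are \emph{eventually divisible}. They include all bounded sequences satisfying ND.

It will be convenient to construct Hasse diagrams directly. A \emph{layered graph} is a directed graph without multiple edges whose vertices are partitioned into layers $V_0,V_1,\dots$ so that each edge leads from some $V_t$ to $V_{t+1}$.

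\begin{definition}
Let $A$ be an atom sequence. An \emph{$A$-graph} is a layered graph that contains an infinite path starting in $V_0$ and in which, for all $t,n\ge0$, the number of paths from any vertex of $V_t$ to any vertex of $V_{t+n}$ is either $0$ or $B(n)$.
\end{definition}

\begin{lemma}\label{LemGraph}
An atom sequence $A$ is realizable if and only if there is an $A$-graph.
\end{lemma}

\begin{proof}
The Hasse diagram of a binomial poset with atom function $A$ is an $A$-graph. Conversely, in an $A$-graph take the vertices that can be reached from the first vertex of an infinite path, and order them by reachability. The maximal chains of an interval are the paths between its endpoints. So this poset is binomial with atom function $A$.
\end{proof}

\section{Sequence property relationships and Backelin's conjecture}\label{SectionRelationships}

We first record some operations that preserve realizability. We then obtain a new necessary condition in Proposition \ref{PropPlateau} and use it to prove Backelin's conjecture. In the next lemma, Part (b) is the usual rank product \cite[Section 3.18]{Sta} and Part (d) is due to Backelin \cite{Bac}.

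\begin{lemma}\label{LemOperations}
\begin{enumerate}[(a),nosep]
\item If $A$ is realizable, then so is $A^{[k]}$ for every $k\ge0$.
\item Let $A_1,A_2,\dots$ be realizable, and suppose that for each $n$ we have $A_i(n)=1$ for all but finitely many $i$. Then the termwise product $\prod_i A_i$ is realizable.
\item If $A$ is realizable and $l\ge1$, then $n\mapsto A(\lceil n/l\rceil)$ is realizable.
\item Every atom sequence satisfying DV is realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\Gamma$ be an $A$-graph. Form a layered graph whose vertices are the edges of $\Gamma$, with $e\to e'$ when $e$ ends where $e'$ begins. For $n\ge1$, the paths of length $n$ from $e$ to $e'$ correspond to the paths of length $n-1$ in $\Gamma$ from the end of $e$ to the beginning of $e'$. Hence this is an $A^{[1]}$-graph.

For (b), choose an $A_i$-graph for each $i$, take the Cartesian product of their $t$th layers for each $t$, and define edges coordinatewise. Numbers of paths multiply.

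For (c), use $l$-tuples of vertices of an $A$-graph, and let the $t$th step advance only the coordinate whose index is congruent to $t$ modulo $l$. Write $n=ql+r$ with $0\le r<l$. In $n$ consecutive steps, $r$ coordinates advance $q+1$ times and the others advance $q$ times. So a nonzero number of paths of length $n$ equals $B(q+1)^rB(q)^{l-r}=\prod_{m\le n}A(\lceil m/l\rceil)$.

For (d), layers of size $c$ with all possible edges realize $(1,\overline c)$. A sequence satisfying DV is the product over $m\ge2$ of the sequences $(\rep1{m-1},\overline{r_m})$ with $r_m:=A(m)/A(m-1)$. Now apply (a) and (b).
\end{proof}

The next result says that a long run of equal terms can only be followed by a multiple of their value.

\begin{proposition}\label{PropPlateau}
Let $A$ be realizable. If $A(i)=A(n-1)$ for some $1\le i\le n/2$, then $A(n-1)$ divides $A(n)$.
\end{proposition}

\begin{proof}
Set $c:=A(n-1)$ and work in an $n$-interval. Since $i\le n-i\le n-1$, the property ND gives $A(n-i)=c$. Each coatom lies above $c$ atoms, and each atom lies below $c$ coatoms. Suppose that coatoms $z$ and $z'$ lie above a common atom $x$. Choose $y$ of rank $i$ with $x\le y\le z$. There are $A(n-i)=c$ coatoms above $y$, so these are all of the coatoms above $x$. Hence $y\le z'$. There are $A(i)=c$ atoms below $y$, so these are all of the atoms below $z$ and also all of the atoms below $z'$. Therefore the sets of atoms below two coatoms are equal or disjoint. The distinct ones partition the $A(n)$ atoms into blocks of size $c$.
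\end{proof}

\begin{corollary}\label{CorDoubling}
Suppose that $A$ satisfies ND and that its jumps $n_1<n_2<\cdots$ satisfy $n_{j+1}\ge2n_j$ for all $j$. Then $A$ is realizable if and only if it satisfies DV.
\end{corollary}

\begin{proof}
We have $A(n_1-1)=1$. At the later jumps apply Proposition \ref{PropPlateau} with $i=n_j$ and $n=n_{j+1}$. The converse is Lemma \ref{LemOperations}(d).
\end{proof}

Shorter runs behave differently. The graphs in the next proof are the generalized de Bruijn digraphs of M. Imase and M. Itoh \cite{II}.

\begin{proposition}\label{PropThreeValues}
Let $2\le b\le a$ and $k,l\ge1$, and suppose that $l>k$ or that $l$ divides $k$. Then $(\rep1k,\rep bl,\overline a)$ is realizable if and only if $b$ divides $a^{1+\lfloor k/l\rfloor}$.
\end{proposition}

\begin{proof}
The case $l>k$ follows from Corollary \ref{CorDoubling}. Suppose $k=jl$. If the sequence is realizable, then BI shows that $b^l$ divides $a^{k+l}$, and so $b$ divides $a^{j+1}$.

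Conversely, suppose $w:=a^{j+1}/b$ is an integer. Note that $w\ge a^j$. Let each layer be a copy of $\Z/w\Z$, with edges $x\to ax+r$ for $0\le r<a$. The paths of length $n$ from $x$ correspond to the integers $0\le r<a^n$, and they end at $a^nx+r$. So two vertices are joined by at most one path of length $n$ when $n\le j$, and by exactly $a^n/w=ba^{n-j-1}$ paths when $n>j$. Thus $(\rep1j,b,\overline a)$ is realizable. Apply Lemma \ref{LemOperations}(c).
\end{proof}

Bounded atom functions can always be realized periodically, which reduces their realizability to a finite problem.

\begin{proposition}\label{PropPeriodic}
Suppose $A(n)=a$ for all $n\ge N$. Then $A$ is realizable if and only if $w:=a^N/B(N)$ is an integer and there is a periodic sequence of $w\times w$ matrices with entries in $\{0,1\}$ such that:
\begin{enumerate}[(i),nosep]
\item All row sums and column sums equal $a$.
\item For $n\le N$, every product of $n$ consecutive matrices has its entries in $\{0,B(n)\}$.
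\end{enumerate}
The period can be taken to be at most $2^{Nw^2}$. Hence the realizability of $A$ is decidable.
\end{proposition}

\begin{proof}
Suppose $A$ is realizable and take an $L$-interval with $L$ large. For $N\le t\le L-N$, it has $B(L)/B(t)B(L-t)=w$ elements of rank $t$, and each has $a$ upper covers and $a$ lower covers in the interval. So the incidence matrices $M_t$ between consecutive ranks in this range satisfy (i) and (ii). There are at most $2^{Nw^2}$ possibilities for the tuple $(M_t,\dots,M_{t+N-1})$. Hence it takes the same value at some $t$ and $t'$ with $0<t'-t\le 2^{Nw^2}$. Repeat $M_t,\dots,M_{t'-1}$ periodically. Any $N$ consecutive matrices of the result occur consecutively in the original sequence, so (i) and (ii) still hold.

Conversely, (i) shows that a product of $N$ consecutive matrices has row sums $a^N=wB(N)$. By (ii), all of its entries equal $B(N)$. Then (i) shows that all entries of a product of $n\ge N$ consecutive matrices equal $B(N)a^{n-N}=B(n)$. So the matrices define an $A$-graph.
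\end{proof}

We now reach the main result of this section. The implication from (ii) to (i) is Backelin's conjecture.

\begin{theorem}\label{TheoremBackelin}
Let $a\ge2$. The following are equivalent:
\begin{enumerate}[(i),nosep]
\item The number $a$ is a prime power.
\item Every atom sequence with limit $a$ that satisfies ND and BI is realizable.
\item Every realizable sequence with limit $a$ satisfies DV.
\end{enumerate}
\end{theorem}

\begin{proof}
If a sequence with limit $a$ satisfies BI, then $B(j)$ divides $a^j$ for all $j$. When (i) holds, all terms are therefore powers of one prime, and ND implies DV. This gives (iii), and Lemma \ref{LemOperations}(d) gives (ii).

Now suppose $a$ is not a prime power. Let $p$ be its smallest prime factor, let $q$ be another one, and let $e$ be the exponent of $p$ in $a$. Fix $l\ge2$ and set
\begin{equation}\label{EqCounterexample}
A:=(1,\rep pl,q,\overline a).
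\end{equation}
This sequence satisfies ND. It is not realizable, by Proposition \ref{PropPlateau} with $i=2$ and $n=l+2$. We check BI one prime at a time. For a prime other than $p$, its exponent in $A(n)$ is nondecreasing in $n$, which suffices. The exponents $v(n)$ of $p$ form the sequence $(0,\rep1l,0,\overline e)$. Fix $t\ge1$. We have $v(n+t)\ge v(n)$ for all $n$, with one exception when $t\le l$: at $n=l+2-t$ we have $v(n+t)=v(n)-1$. But when $t\le l$ we also have $v(1+t)=v(1)+1$. Hence $\sum_{n=1}^j v(n+t)\ge\sum_{n=1}^j v(n)$ for all $j$. So BI holds and (ii) fails.

Finally, the number $b:=p^{e+1}$ is less than $a$ and divides $a^2$ but not $a$. By Proposition \ref{PropThreeValues} the sequence $(1,b,\overline a)$ is realizable. So (iii) fails.
\end{proof}

\section{Reversible machines and their graphs}\label{SectionMachines}

This section reduces the realization of a shifted sequence to the construction of an automaton with three properties. Proposition \ref{PropMachine} gives the reduction, and Proposition \ref{PropCascade} gives a large class of automata with the first property.

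In this section and the next we fix integers $2\le b_1\le\cdots\le b_s\le b_{s+1}=a$ with $s\ge1$. The \emph{registers} are the sets $R_j:=\{0,\dots,b_j-1\}$. We call $X:=R_{s+1}$ the \emph{alphabet} and $S:=R_s\times\cdots\times R_1$ the set of \emph{states}. For $j\ge0$ set $c_j:=b_1\cdots b_{s-j}$, which is $1$ when $j\ge s$. Note that $c_0=|S|$.

\begin{definition}
A \emph{machine} is a sequence $(g_t)_{t\in\Z}$ of permutations of $X\times S$. For integers $u\le v$, a \emph{run on $[u,v]$} consists of states $\sigma_u,\dots,\sigma_v$, \emph{inputs} $x_{u+1},\dots,x_v$, and \emph{outputs} $y_{u+1},\dots,y_v$ such that $g_t(x_t,\sigma_{t-1})=(y_t,\sigma_t)$ for $u<t\le v$. Its \emph{length} is $v-u$.
\end{definition}

Every choice of initial state and inputs gives exactly one run. Since each $g_t$ is invertible, so does every choice of final state and outputs. Let $D\ge1$. A machine may have the following properties:
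\begin{itemize}[nosep]
\item[] (RC) On each interval of length $j\ge0$, the number of runs with given inputs and given outputs is $0$ or $c_j$.
\item[] (FS$D$) On each interval of length $D$, the inputs of a run determine its final state.
\item[] (BS$D$) On each interval of length $D$, the outputs of a run determine its initial state.
\end{itemize}
The first property prescribes the run counts. The other two say that the machine synchronizes forward and backward.

\begin{proposition}\label{PropMachine}
Suppose some machine satisfies RC, FS$D$, and BS$D$ for some $D\ge s$. Then $A:=(\rep1{2D-s},b_1,\dots,b_s,\overline a)$ is realizable.
\end{proposition}

\begin{proof}
For this sequence, $B(n)=c_{2D-n}$ when $n\le2D$ and $B(n)=c_0a^{n-2D}$ when $n\ge2D$.

Let $\Phi_m(x_{m-D+1},\dots,x_m)$ be the state at time $m$ determined by the indicated inputs according to FS$D$. Let $\Psi_m(y_{m+1},\dots,y_{m+D})$ be the state at time $m$ determined by the indicated outputs according to BS$D$. Define the layer $V_m$ to be the set of tuples
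\[
(x_{m-D+1},\dots,x_m;\ y_{m+1},\dots,y_{m+D})
\]
for which
\begin{equation}\label{EqVertex}
\Phi_m(x_{m-D+1},\dots,x_m)=\Psi_m(y_{m+1},\dots,y_{m+D}).
\end{equation}
The common value is the \emph{state} of the vertex. Join a vertex of $V_m$ with state $\sigma_m$ to a vertex of $V_{m+1}$ with state $\sigma_{m+1}$ when they agree on all letters $x_i$ and $y_i$ that occur in both and $g_{m+1}(x_{m+1},\sigma_m)=(y_{m+1},\sigma_{m+1})$. A run on all of $\Z$ can be made by starting at any state and extending in both directions. It produces an infinite path.

A path from $V_m$ to $V_{m+n}$ is the same thing as a run on $[m,m+n]$, together with earlier inputs $x_{m-D+1},\dots,x_m$ and later outputs $y_{m+n+1},\dots,y_{m+n+D}$, such that $\Phi_i$ and $\Psi_i$ both take the value $\sigma_i$ for $m\le i\le m+n$. It is enough to require this for $\Phi_m$ and for $\Psi_{m+n}$. Indeed, if $\Phi_m$ takes the value $\sigma_m$, then the run extends to a run on $[m-D,m+n]$ with the given earlier inputs. The condition on every $\Phi_i$ then follows from FS$D$. The argument for $\Psi_i$ is the same with time reversed.

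Fix $v\in V_m$ and $v'\in V_{m+n}$. If $n\le D$, then every letter in a path from $v$ to $v'$ occurs in $v$ or in $v'$. So there is at most one such path, and $B(n)=1$ since $D\ge s$.

Now suppose $n\ge D$. Consider a run on $[m,m+n]$ whose first $D$ outputs are those of $v$ and whose last $D$ inputs are those of $v'$. By BS$D$ and FS$D$, it begins at the state of $v$ and ends at the state of $v'$. By \eqref{EqVertex}, the earlier inputs from $v$ and the later outputs from $v'$ then satisfy the conditions on $\Phi_m$ and $\Psi_{m+n}$. Hence such runs correspond bijectively to the paths from $v$ to $v'$. We count them in two cases.

If $n\le2D$, then on $[m+n-D,m+D]$ both the inputs and the outputs are prescribed. By RC there are $0$ or $c_{2D-n}$ runs on this interval. Each extends uniquely backward to time $m$ using the prescribed outputs, and uniquely forward to time $m+n$ using the prescribed inputs.

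If $n\ge2D$, then we may freely choose $\sigma_{m+D}$ and the $n-2D$ inputs $x_{m+D+1},\dots,x_{m+n-D}$. These choices determine the run in the same way. So there are $c_0a^{n-2D}$ runs.

In all cases the number of paths is $0$ or $B(n)$. Thus the layers $V_m$ with $m\ge0$ form an $A$-graph.
\end{proof}

To obtain RC, we allow only neighboring registers to interact.

\begin{definition}
Let $1\le j\le s$. A \emph{$j$-gate} is a permutation $(u,\beta)\mapsto(u',\beta')$ of $R_{j+1}\times R_j$ for which the pair $(u,u')$ determines $\beta$. It acts on $X\times S$ by leaving the other registers unchanged. A \emph{cascade} is a permutation $\gamma_1\gamma_2\cdots\gamma_s$ of $X\times S$ in which each $\gamma_j$ is a $j$-gate. Here $\gamma_s$ is applied first.
\end{definition}

Since $(u,u')$ then determines $\beta'$ as well, the inverse of a $j$-gate is a $j$-gate. The inequality $b_j\le b_{j+1}$ shows that
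\begin{equation}\label{EqGate}
(u,\beta)\longmapsto(u+\beta \bmod b_{j+1},\ \beta)
\end{equation}
is a $j$-gate.

\begin{proposition}\label{PropCascade}
Every machine consisting of cascades satisfies RC.
\end{proposition}

\begin{proof}
We use induction on $s$, allowing $s=0$. In that case there is one state and the claim is clear. Let $s\ge1$. The claim holds for intervals of length $0$ since $c_0=|S|$. Fix inputs and outputs on $[u,u+j]$ with $j\ge1$.

Write $g_t=g'_t\gamma_{s,t}$, where $\gamma_{s,t}$ is the $s$-gate of $g_t$. The permutations $g'_t$ form a machine of cascades with alphabet $R_s$ and states $R_{s-1}\times\cdots\times R_1$. Write $\sigma_t=(\beta_t,\sigma'_t)$ with $\beta_t\in R_s$. The equations defining a run become
\[
\gamma_{s,t}(x_t,\beta_{t-1})=(y_t,z_t),\qquad g'_t(z_t,\sigma'_{t-1})=(\beta_t,\sigma'_t)
\]
for suitable $z_t\in R_s$. By the definition of a gate, the first equation has at most one solution $(\beta_{t-1},z_t)$ for each $t$. If it has none for some $t$, then there are no runs. Otherwise the runs correspond to the runs of $(g'_t)$ on $[u,u+j]$ in which all $j$ inputs and the first $j-1$ outputs are prescribed. These correspond to the runs of $(g'_t)$ on $[u,u+j-1]$ with prescribed inputs and outputs. By induction their number is $0$ or $b_1\cdots b_{(s-1)-(j-1)}=c_j$.
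\end{proof}

\section{Synchronizing cascades}\label{SectionReset}

We now assume that every prime dividing $b_1\cdots b_s$ divides $a$. The goal of this section is Proposition \ref{PropSynchronize}, which produces a machine of cascades that synchronizes in both directions. The difficulty is that the letters only interact with $R_s$, and a prime dividing $b_j$ need not divide $b_{j+1}$. We first identify two kinds of operations on states that cascades can perform, and then we combine them to erase the registers one at a time.

Let $\mathcal C$ be the set of permutations $\gamma_1\cdots\gamma_{s-1}$ of $S$ in which each $\gamma_j$ is a $j$-gate. Let $G$ be the group generated by $\mathcal C$.

\begin{lemma}\label{LemGroup}
For $1\le j<s$, the group $G$ contains every permutation of $R_{j+1}\times R_j$, acting trivially on the other registers.
\end{lemma}

\begin{proof}
We first show that the quotients $\gamma'\gamma^{-1}$ of $j$-gates generate the symmetric group of $R_{j+1}\times R_j$. Let $\gamma$ be the gate \eqref{EqGate}, and let $\tau$ transpose two pairs that have the same first coordinate. Then $\tau\gamma$ and $\gamma\tau$ are $j$-gates. So $\tau$ and $\gamma\tau\gamma^{-1}$ are quotients of $j$-gates. Since $b_j\ge2$, the transpositions of the second kind include the one exchanging $(u,0)$ and $(u+1 \bmod b_{j+1},1)$ for each $u$. Together these transpositions form a connected graph on $R_{j+1}\times R_j$. Hence they generate its symmetric group.

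Now use induction on $j$. Take two elements of $\mathcal C$ that differ only in their $j$-gates $\gamma'_j$ and $\gamma_j$. Their quotient is $\pi\gamma'_j\gamma_j^{-1}\pi^{-1}$, where $\pi:=\gamma_1\cdots\gamma_{j-1}$. By induction $\pi\in G$. So $\gamma'_j\gamma_j^{-1}\in G$, and the first paragraph completes the proof.
\end{proof}

A family $(f_x)_{x\in X}$ of maps $R_s\to R_s$ is \emph{balanced} if $\sum_{x\in X}|f_x^{-1}(z)|=a$ for every $z\in R_s$. For example, the family of identity maps is balanced. We let $f_x$ act on $S$ through the register $R_s$. The next proof uses K\H{o}nig's theorem \cite{Kon}: the edges of a finite bipartite multigraph with maximum degree $a$ can be colored with $a$ colors so that the edges at each vertex have distinct colors.

\begin{lemma}\label{LemBalanced}
For each balanced family $(f_x)$, there is an $s$-gate $\gamma$ such that the second coordinate of $\gamma(x,\beta)$ is always $f_x(\beta)$.
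\end{lemma}

\begin{proof}
Form a bipartite multigraph with parts $X$ and $R_s$ that has one edge from $x$ to $f_x(\beta)$ for each pair $(x,\beta)$. The vertices in $X$ have degree $b_s\le a$, and those in $R_s$ have degree $a$. Color the edges by the elements of $X$ as in K\H{o}nig's theorem. Set $\gamma(x,\beta):=(y,f_x(\beta))$, where $y$ is the color of the edge $(x,\beta)$. Distinctness of the colors at the vertices in $R_s$ makes $\gamma$ injective, and hence bijective. Distinctness at the vertices in $X$ shows that $(x,y)$ determines $\beta$.
\end{proof}

\begin{definition}
A \emph{move} is an element of $G$ or a balanced family. A \emph{program} is a finite sequence of moves. A \emph{word} for a program is a choice of one letter $x\in X$ for each of its balanced families. A program and a word define a map $S\to S$ by applying the moves in order, using the member $f_x$ of each balanced family.
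\end{definition}

Let $Z$ be a nonempty subset of $R_j$. A program \emph{collapses} $Z$ if for each word there is an element $z\in Z$, independent of the state, for which the resulting map acts as follows:
\begin{enumerate}[(i),nosep]
\item The content of $R_j$ is replaced by $z$ if it lies in $Z$, and it is unchanged otherwise.
\item The contents of $R_1,\dots,R_{j-1}$ are unchanged.
\end{enumerate}
Nothing is required of the registers $R_{j+1},\dots,R_s$.

\begin{lemma}\label{LemCollapse}
Let $1\le j\le s$, and let $Z\subseteq R_j$ be nonempty. If every prime dividing $|Z|$ divides $a$, then some program collapses $Z$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. Let $j=s$. Write $|Z|=p_1\cdots p_r$ as a product of primes, and identify $Z$ with $\prod_i\Z/p_i\Z$. Let $f^i_x$ replace the $i$th coordinate of each element of $Z$ by $x\bmod p_i$, and let it fix the elements outside $Z$. Each element of $Z$ has $p_i$ preimages for $a/p_i$ of the letters $x$, and it has none for the other letters. So the family $(f^i_x)_x$ is balanced. These $r$ families form a program that collapses $Z$.

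Now let $j<s$. Begin with a program that collapses all of $R_{j+1}$. Afterward the content $u$ of $R_{j+1}$ depends only on the word, and $R_1,\dots,R_j$ are unchanged.

Since $b_j\le b_{j+1}$, we can cover $R_{j+1}$ by subsets $W_1,\dots,W_r$ of size $b_j$, which may overlap. Choose bijections $\iota_i:R_j\to W_i$. Define an involution $\tau_i$ of $R_{j+1}\times R_j$ by
\[
\tau_i(\iota_i(\alpha),\beta):=(\iota_i(\beta),\alpha)\qquad\text{for }\alpha,\beta\in R_j,
\]
and let it fix the pairs whose first coordinate is outside $W_i$. Lemma \ref{LemGroup} gives $\tau_i\in G$. For $i=1,\dots,r$, append a \emph{stage} consisting of $\tau_i$, then a program that collapses $\iota_i(Z)\subseteq R_{j+1}$, and then $\tau_i$ again.

Fix a word. Let $\iota_i(z_i)$ be the element to which the program in the $i$th stage collapses $\iota_i(Z)$. If $u\notin W_i$, then that stage changes none of $R_1,\dots,R_{j+1}$. If $u=\iota_i(\alpha)$, then it acts on $R_{j+1}\times R_j$ by
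\[
(u,\beta)\longmapsto(\iota_i(\beta),\alpha)\longmapsto(\iota_i(\beta^*),\alpha)\longmapsto(u,\beta^*),
\]
where $\beta^*=z_i$ for $\beta\in Z$ and $\beta^*=\beta$ otherwise. It leaves $R_1,\dots,R_{j-1}$ unchanged. Thus $R_{j+1}$ contains $u$ after every stage, and at least one stage has $u\in W_i$. The whole program collapses $Z$ to $z_i$, where $i$ is the last such stage. Both $i$ and $z_i$ depend only on the word.
\end{proof}

\begin{proposition}\label{PropSynchronize}
There is a periodic machine of cascades that satisfies FS$D$ and BS$D$ for all sufficiently large $D$.
\end{proposition}

\begin{proof}
Use Lemma \ref{LemCollapse} to collapse $R_1,R_2,\dots,R_s$ in this order. Each of these programs leaves the previously collapsed registers unchanged. So we obtain a program $\Pi$ whose map $S\to S$ is constant for every word.

We carry out $\Pi$ using cascades. Let $h\in\mathcal C$, and let $\gamma$ be the gate given by Lemma \ref{LemBalanced} for a balanced family $(f_x)$. On input $x$, the cascade $h\gamma$ changes the state by the map $hf_x$. With the identity family, it applies $h$ regardless of the input. Since $G$ is finite, each of its elements is a product of elements of $\mathcal C$, and so it can be applied by a sequence of cascades. Following $h\gamma$ with a sequence that applies $h^{-1}$ carries out the move $(f_x)$. Therefore there is a finite block of cascades along which the inputs determine the final state.

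We can also carry out $\Pi$ using inverses of cascades. Since $\gamma^{-1}$ is a gate, the permutation $\gamma h^{-1}$ is the inverse of a cascade. On reading the letter $y$, it changes the state by $f_yh^{-1}$. With the identity family we obtain each $h^{-1}$, and thus every element of $G$. Preceding $\gamma h^{-1}$ with a sequence that applies $h$ carries out the move $(f_y)$. Now invert the resulting sequence and reverse its order. This gives a finite block of cascades along which the outputs determine the initial state.

Concatenate the two blocks and repeat them periodically. If $D$ is at least twice the period, then every interval of length $D$ contains a complete copy of each block. The inputs determine the state at the end of the first block, and hence every later state. The outputs determine the state at the beginning of the second block, and hence every earlier state. So FS$D$ and BS$D$ hold.
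\end{proof}

\section{Classification of eventually divisible atom functions}\label{SectionClassification}

We now combine the preceding sections. The machine of Proposition \ref{PropSynchronize} satisfies RC by Proposition \ref{PropCascade}. So Proposition \ref{PropMachine} and Lemma \ref{LemOperations}(a) give the following result.

\begin{proposition}\label{PropBounded}
Let $s\ge1$ and $2\le b_1\le\cdots\le b_s\le a$. Suppose every prime dividing $b_1\cdots b_s$ divides $a$. Then $(\rep1k,b_1,\dots,b_s,\overline a)$ is realizable for all sufficiently large $k$.
\end{proposition}

Our main result extends this to eventually divisible sequences and supplies the converse. For a bounded sequence satisfying ND, the property EDV is automatic, and PP says that every prime dividing a term divides the limit.

\begin{theorem}\label{TheoremClassify}
Let $A$ be an eventually divisible atom sequence. Then some shift of $A$ is realizable if and only if $A$ satisfies ND and PP. In this case there is an integer $k_0(A)\ge0$ such that $A^{[k]}$ is realizable precisely when $k\ge k_0(A)$. When $A$ is bounded, the integer $k_0(A)$ can be computed.
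\end{theorem}

\begin{proof}
Suppose $A^{[k]}$ is realizable. Then $A$ satisfies ND. Let $p$ be a prime dividing $A(j)$. By BI, it divides the product of any $k+j$ consecutive terms of $A^{[k]}$. So it divides infinitely many terms of $A$. By EDV it divides all but finitely many, and PP holds.

Conversely, suppose ND and PP hold. Choose $N_0$ so that $A(n)$ divides $A(n+1)$ for $n\ge N_0$. Using PP, choose $N\ge N_0$ so that every prime dividing $B(N_0)$ divides $A(N)$. Then every prime dividing $B(N)$ divides $A(N)$. Define $A'(n):=A(\min(n,N))$ and $A''(n):=A(n)/A'(n)$. The sequence $A''$ is an atom sequence satisfying DV, so all of its shifts are realizable. Either $A'$ is constant, or Proposition \ref{PropBounded} applies to it with $a=A(N)$. In both cases $(A')^{[k]}$ is realizable for large $k$. Hence so is $A^{[k]}=(A')^{[k]}(A'')^{[k]}$, by Lemma \ref{LemOperations}(b).

Lemma \ref{LemOperations}(a) shows that the realizable shifts are those at or beyond the least one. When $A$ is bounded, the least one is found by applying Proposition \ref{PropPeriodic} to $A^{[0]},A^{[1]},\dots$ in turn.
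\end{proof}

Taking $a$ to be the product of the given terms in Proposition \ref{PropBounded} shows that no finite pattern is excluded, beyond the requirement that it be nondecreasing.

\begin{corollary}\label{CorUniversal}
Every finite nondecreasing sequence of positive integers occurs as a block of consecutive terms in a bounded atom function.
\end{corollary}

\begin{remark}
Backelin's counterexamples from the introduction satisfy ND and PP, so their shifts are eventually realizable. The same is true of the sequence $A$ in \eqref{EqCounterexample}. For that sequence, Proposition \ref{PropPlateau} with $i=k+2$ and $n=k+l+2$ excludes $A^{[k]}$ whenever $k\le l-2$. Hence $k_0(A)\ge l-1$. So for every limit that is not a prime power, the number $k_0$ is unbounded even among the sequences that satisfy ND and BI.
\end{remark}

\section{Growth rates of binomial posets}\label{SectionGrowth}

In this section we multiply infinitely many bounded atom functions to prescribe the growth of an unbounded one. At each position two of the factors are active. One doubles at every step. The other has already become large enough to make fine corrections.

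For a real number $h\ge6$, let $[h]$ be the largest integer $2^x3^y\le h$ with $x,y\ge1$. Taking $y=1$ shows that $[h]>h/2$. Since the positive multiples of $\log_23$ are dense modulo $1$, we also have $[h]/h\to1$ as $h\to\infty$.

\begin{theorem}\label{TheoremGrowth}
Let $f(1),f(2),\dots$ be positive real numbers with $f(n+1)\ge2f(n)$ for all sufficiently large $n$. Then there is a binomial poset whose atom function satisfies $A(n)/f(n)\to1$.
\end{theorem}

\begin{proof}
Suppose the inequality holds for $n\ge n_0$. We can divide $f$ by a sequence of powers of $2$ satisfying DV to arrange that
\begin{equation}\label{EqRatio}
2\le f(n+1)/f(n)<4\qquad\text{for }n\ge n_0.
\end{equation}
By Lemma \ref{LemOperations}(b) and (d), it is enough to treat this case.

Let $L\ge3$. There are finitely many lists $2\le d_1\le\cdots\le d_m\le2^{2L+1}$ with $m\le2L$ in which every prime dividing a term divides $d_m$. By Proposition \ref{PropBounded}, there is an integer $\kappa(L)\ge1$ such that $(\rep1k,d_1,\dots,d_m,\overline{d_m})$ is realizable for each of these lists and each $k\ge\kappa(L)$.

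Choose an integer $e_0\ge\max(n_0,\kappa(3))$ with $f(e_0)\ge8$, and set $L_1:=3$. For $i\ge1$ set $e_i:=e_{i-1}+L_i$. Set $L_{i+1}:=L_i+1$ if $\kappa(L_i+1)\le e_{i-1}$, and set $L_{i+1}:=L_i$ otherwise. Since $e_i\to\infty$, we have $L_i\to\infty$. Induction gives
\begin{equation}\label{EqRoom}
\kappa(L_{i+1})\le e_{i-1}\qquad\text{for }i\ge1.
\end{equation}

We recursively construct realizable sequences $A_i$ and positive integers $C_i$ such that
\begin{equation}\label{EqInvariant}
C_i2^{L_i}\le f(e_i)<2C_i2^{L_i}.
\end{equation}
Begin with $C_1:=\lfloor f(e_1)/8\rfloor$. Suppose $C_i$ has been chosen. For $e_i<n\le e_{i+1}$ define
\[
h_i(n):=\frac{f(n)}{C_i\,2^{\,n-e_i}}.
\]
By \eqref{EqRatio} and \eqref{EqInvariant}, the function $h_i$ is nondecreasing and $2^{L_i}\le h_i(n)\le2^{2L_{i+1}+1}$. Define
\[
A_i(n):=\begin{cases}
1 & \text{if } n\le e_{i-1},\\
2^{\,n-e_{i-1}} & \text{if } e_{i-1}<n\le e_i,\\
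\max\bigl(2^{L_i},[h_i(n)]\bigr) & \text{if } e_i<n\le e_{i+1},\\
A_i(e_{i+1}) & \text{if } n>e_{i+1}.
\end{cases}
\]
This sequence is nondecreasing, and its terms have no prime factors other than $2$ and $3$. Either its limit is divisible by $6$, or all of its terms are powers of $2$. So \eqref{EqRoom} and the choice of $\kappa(L_{i+1})$ show that $A_i$ is realizable. For $e_i<n\le e_{i+1}$ we have
\begin{equation}\label{EqSandwich}
h_i(n)/2<[h_i(n)]\le A_i(n)\le h_i(n).
\end{equation}
Set $C_{i+1}:=C_iA_i(e_{i+1})$. Then \eqref{EqSandwich} at $n=e_{i+1}$ gives \eqref{EqInvariant} for $i+1$, and the recursion continues.

Let $A_0:=(1,\overline{C_1})$. The product $A:=\prod_{i\ge0}A_i$ is realizable by Lemma \ref{LemOperations}(b). Let $i\ge 1$ and $e_i<n\le e_{i+1}$. Then $A_0(n)\cdots A_{i-1}(n)=C_i$ and $A_{i+1}(n)=2^{\,n-e_i}$, and all later factors equal $1$. Hence $A(n)/f(n)=A_i(n)/h_i(n)$. By \eqref{EqSandwich} this lies between $[h_i(n)]/h_i(n)$ and $1$. Since $h_i(n)\ge2^{L_i}$ and $L_i\to\infty$, it tends to $1$.
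\end{proof}

\begin{corollary}
For every real number $\rho\ge2$, there is a binomial poset with $A(n)/\rho^n\to1$. In particular $A(n+1)/A(n)\to\rho$.
\end{corollary}

\begin{remark}\label{RemTwo}
Let $F_n$ be the $n$th Fibonacci number. Corollary \ref{CorUniversal} places every finite segment of the Fibonacci sequence inside an atom function. Theorem \ref{TheoremGrowth} gives atom functions asymptotic to $F_{2n}$ and to $F_n^2$. Products of bounded atom functions cannot reach $F_n$ itself, even asymptotically. Each nonconstant factor at least doubles at its first jump, and the other factors do not decrease there. So an unbounded product of this kind has $A(n)\ge2A(n-1)$ infinitely often. We do not know whether $A(n+1)/A(n)$ can converge to any number strictly between $1$ and $2$.
\end{remark}

\end{document}
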